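\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{enumitem}
\usepackage[ruled]{algorithm2e}

\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\conn}{\ensuremath{st}-\textsc{DCSConn}\xspace}
\newcommand{\yes}{\textsc{Yes}\xspace}
\newcommand{\no}{\textsc{No}\xspace}
\newcommand{\tree}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\title{Degree-constrained Subgraph\\ Reconfiguration in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ and $N$ be subgraphs of a graph with $n$ vertices and $m$ edges, both of which obey given lower and upper bounds on the vertex degrees. We want to turn $M$ into $N$ one edge at a time, without breaking the degree bounds or falling below a given number of edges. M\"uhlenthaler showed that the existence of such a transformation can be decided in time $O(nm^{7/2})$, and that $O(m^2)$ steps suffice if there is one. We decide the problem in time $O(n+m)$. Within the same time we construct a transformation with at most $|M\sd N|+8n$ steps. If the size may drop by two, then $|M\sd N|+2n-8$ steps suffice for $n\ge5$, and this bound is attained for every such $n$.
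\end{abstract}

\section{Introduction}

In combinatorial reconfiguration, two solutions of a problem are adjacent if they differ by a small change, and one studies paths in the resulting graph of solutions. This graph is usually exponentially large. The basic questions are how fast one can decide whether two solutions are joined by a path, and how long such a path has to be. We refer to~\cite{Heuvel} for a survey.

We answer both questions for degree-constrained subgraphs. Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges, and let $a\le b$ be integer functions on $V$. A set $X\subseteq E$ is \emph{$ab$-constrained}, or \emph{feasible} for short, if every vertex $v$ is incident to at least $a(v)$ and at most $b(v)$ edges of $X$. Matchings are the case $a\equiv0$, $b\equiv1$. The following problem was introduced, for $k\ge1$, by M\"uhlenthaler~\cite{Muehlenthaler}.

\begin{definition}[\conn]
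\mbox{}\newline
\emph{INSTANCE:} A graph $G$, degree bounds $a,b$, feasible sets $M,N$, and an integer $k\ge0$.
\newline
\emph{QUESTION:} Is there a sequence of feasible sets from $M$ to $N$, each of size at least $\min\{|M|,|N|\}-k$, in which consecutive sets differ in exactly one edge?
\end{definition}

Every such sequence has at least $|M\sd N|$ steps. We show that $O(n)$ further steps are always enough, and that linear time suffices to find them.

\begin{theorem}\label{thm:main}
\conn can be solved in time $O(n+m)$. For a \yes-instance, a sequence with at most $|M\sd N|+8n$ steps can be computed within the same time. If $k\ge2$ and $n\ge5$, then this sequence has at most $|M\sd N|+2n-8$ steps, which is best possible for every such $n$.
\end{theorem}

Ito et al.~\cite{Ito} solved the problem for matchings in polynomial time, with sequences of length $O(n^2)$. M\"uhlenthaler~\cite{Muehlenthaler} extended their result to general degree bounds. His algorithm solves $O(nm^2)$ degree-constrained subgraph instances in time $O(m^{3/2})$ each, and his sequences have length $O(m^2)$. We know of no later improvement of either bound for the general problem. For matchings that miss exactly one vertex, Aichholzer et al.~\cite{Aichholzer} proved that $O(n)$ steps suffice whenever a transformation exists. Theorem~\ref{thm:main} extends this to all matchings, and indeed to arbitrary degree bounds, where $|M\sd N|$ has to be added. Solomon and Solomon~\cite{Solomon} transform matchings in linear time in a relaxed model, in which several edges change at once and a transformation always exists. One cannot expect to compute \emph{shortest} sequences efficiently: Bousquet et al.~\cite{Bousquet} showed that already for maximum matchings it is NP-hard to approximate their length within a factor $o(\log n)$.

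From~\cite{Ito,Muehlenthaler} we take the decomposition of $M\sd N$ into alternating trails, the two kinds of obstructions, and the final case distinction. The expensive part of these algorithms concerns alternating cycles that cannot be reconfigured on their own, each of which gets a separate test and a separate detour. We instead compute one closed sequence of $O(n)$ steps that touches all these cycles, and we splice each cycle into the \emph{last} step that touches it. In this way a cycle never interferes with the rest of the sequence. Serving many cycles by one depth-first traversal of a tree is also the idea behind the bound in~\cite{Aichholzer}. There the tree is built by finding an alternating path for each cycle in turn, whereas our trees come from searches that do not depend on the cycles.

\section{Notation}

Subgraphs of $G$ are spanning and are treated as edge sets. We write $\delta_X(v)$ for the degree of $v$ in $X$, $\delta_X$ for the vector of all degrees, and $\chi(v)$ for the unit vector of $v$. Following~\cite{Muehlenthaler}, a vertex $v$ is \emph{$a$-tight} in $X$ if $\delta_X(v)=a(v)$, and \emph{$b$-tight} if $\delta_X(v)=b(v)$. A feasible set is \emph{maximum} if no feasible set has more edges. To \emph{flip} a set $S\subseteq E$ means to replace $X$ by the symmetric difference $X\sd S$. A \emph{move} is a flip of one edge that leads from a feasible set to a feasible set. A sequence of moves \emph{has floor $\ell$} if all sets in it have at least $\ell$ edges. Sequences are output as lists of flipped edges. Running times refer to a word RAM and to graphs given by adjacency lists.

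A \emph{trail} is a walk without repeated edges, and a \emph{path} is a walk without repeated vertices. A trail is \emph{open} if its two ends differ and \emph{closed} otherwise. It is \emph{$X$-alternating} if of any two consecutive edges exactly one is in $X$. Flipping such a trail changes degrees only at its ends: each end contributes $-1$ if its edge is in $X$, and $+1$ otherwise. An \emph{alternating cycle} is a non-empty closed alternating trail of even length. It may repeat vertices, it has at least four distinct vertices, and flipping it changes no degree. An $X$-alternating trail $T$ is \emph{augmenting} if $X\sd T$ is feasible and larger than $X$. A \emph{slide} of $X$ is an $X$-alternating path $S$ with two edges such that $X\sd S$ is feasible.

We use the following standard decomposition.

\begin{proposition}\label{prop:decomp}
Let $X$ and $Z$ be feasible. In time $O(n+m)$ we can partition $X\sd Z$ into $X$-alternating trails such that flipping any subfamily of them in $X$ gives a feasible set.
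\end{proposition}
\begin{proof}
At each vertex $v$, form as many disjoint pairs as possible of an incident edge in $X\setminus Z$ and an incident edge in $Z\setminus X$. Following the pairs partitions $X\sd Z$ into alternating cycles and trails that end in unpaired edges. There are $|\delta_X(v)-\delta_Z(v)|$ unpaired edges at $v$, and either all or none of them are in $X$. So flipping a subfamily leaves the degree of $v$ between $\delta_X(v)$ and $\delta_Z(v)$.
\end{proof}

We call such a partition a \emph{decomposition} of $X\sd Z$.

\section{$ab$-Constrained Subgraph Reconfiguration in Linear Time}

Fix an instance $(G,M,N,a,b,k)$. Since moves are reversible, we may assume that $|M|\ge|N|$. We first describe two necessary conditions for a \yes-instance. Then we deal with the trails that can be flipped using only their own edges, and after that with the cycles that need other edges. Combining these steps will show that the two conditions are sufficient for $k\ge1$. The case $k=0$ reduces to $k=1$.

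\subsection{Obstructions}

Let $X$ be feasible. A vertex $v$ \emph{accepts} an incident edge $e$ in $X$ if flipping $e$ keeps the degree of $v$ within its bounds. That is, either $e\in X$ and $v$ is not $a$-tight, or $e\notin X$ and $v$ is not $b$-tight. The set of \emph{$X$-active} vertices is the smallest set $A\subseteq V$ that is closed under the following rule:
\begin{equation}\label{eq:rule}
\text{if $v$ accepts the edge $uv$, and $u$ accepts $uv$ or belongs to $A$, then $v\in A$.}
\end{equation}
The edges at inactive vertices play the role of the fixed subgraph of~\cite{Muehlenthaler}. Algorithm~\ref{alg:active} applies rule~\eqref{eq:rule} until $A$ is closed, and it records in a tree how each vertex was reached. If the second loop takes the vertices of $A$ from a queue and scans each adjacency list once, then the running time is $O(n+m)$.

\begin{algorithm}
\caption{\textsc{ActiveTree}}
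\label{alg:active}
\DontPrintSemicolon
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\Input{$G$, $a$, $b$, and a feasible set $X$}
\Output{the set $A$ of $X$-active vertices, a tree $\tree$, and a node $y(v)$ for each $v\in A$}
$A\longleftarrow\emptyset$;\qquad $\tree\longleftarrow$ a single root node\;
\ForEach{edge $uv$ that is accepted by both $u$ and $v$}{
  \If{$\{u,v\}\not\subseteq A$}{
    give the root a new child $y$ with label $uv$\;
    \lForEach{$w\in\{u,v\}\setminus A$}{set $y(w)\longleftarrow y$ and add $w$ to $A$}
  }
}
\While{some $v\notin A$ accepts an edge $uv$ with $u\in A$}{
  give $y(u)$ a new child $y(v)$ with label $uv$, and add $v$ to $A$\;
}
\Return $A$, $\tree$, $y$\;
\end{algorithm}

\begin{proposition}\label{prop:inactive}
If a sequence of moves starts at $X$, then both ends of every edge it flips are $X$-active.
\end{proposition}
\begin{proof}
Consider the first move that flips an edge $uv$ with an inactive end $v$. Before this move, $uv$ has not been flipped and every inactive vertex has the same degree as in $X$. So every inactive end of $uv$ accepts $uv$ in $X$. Thus $v$ accepts $uv$, and $u$ accepts $uv$ or is active. By~\eqref{eq:rule}, $v$ is active, a contradiction.
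\end{proof}

Hence every \yes-instance satisfies the following condition.
\begin{enumerate}[label=(O\arabic*),leftmargin=3.5em]
\item\label{O1} Both ends of every edge of $M\sd N$ are $M$-active.
\end{enumerate}
Suppose that \ref{O1} holds. Delete all vertices that are not $M$-active, together with their edges. At each remaining vertex $v$, decrease $a(v)$ and $b(v)$ by the number of deleted $M$-edges at $v$. (A negative lower bound does no harm.) We call the result the \emph{reduced instance}. Since $M$ and $N$ lose the same edges, Proposition~\ref{prop:inactive} shows that the reduced and the original instance are solved by exactly the same lists of moves. Acceptance of the remaining edges is unchanged, and no label of $\tree$ is deleted. So every vertex of the reduced instance is $M$-active. In particular, every vertex accepts some edge, and therefore
\begin{equation}\label{eq:strict}
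a(v)<b(v)\qquad\text{for all vertices }v.
\end{equation}
From here to the end of Section~\ref{sec:external} we work in the reduced instance. Note that by~\eqref{eq:strict} no vertex is both $a$-tight and $b$-tight.

The second obstruction is the one found in~\cite{Ito,Muehlenthaler} for maximum solutions. Let $D$ be the set of vertices $v$ such that $\delta_X(v)<b(v)$ for some maximum set $X$.
\begin{enumerate}[label=(O\arabic*),leftmargin=3.5em,start=2]
\item\label{O2} If $k=1$ and both $M$ and $N$ are maximum in the reduced instance, then every edge of $M\sd N$ has an end in $D$.
\end{enumerate}

\begin{proposition}\label{prop:D}
Every \yes-instance satisfies \ref{O2}.
\end{proposition}
\begin{proof}
Under the hypothesis of \ref{O2}, the moves come in pairs, each leading from a maximum set $X$ to a maximum set $X'=X-e+f$. If $e=f$, then the pair has no effect. Otherwise $e$ has an end that is not on $f$, and this end is not $b$-tight in $X'$. Likewise, $f$ has an end that is not $b$-tight in $X$. So $X$ and $X'$ agree on all edges without an end in $D$.
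\end{proof}

\subsection{Internal Reconfiguration of Alternating Trails}

The two lemmas of this section are linear-time counterparts of~\cite[Lemmas 1--4]{Muehlenthaler}. We replace the recursion used there by an explicit order of the edges. The current degrees are kept in an array.

\begin{lemma}\label{lem:trail}
Let $X$ be feasible, and let $T$ be a non-empty $X$-alternating trail, not an alternating cycle, such that $X\sd T$ is feasible. Then in time $O(|T|)$ we can find a sequence of $|T|$ moves from $X$ to $X\sd T$ with floor $\min\{|X|,|X\sd T|\}-1$.
\end{lemma}
\begin{proof}
First let $T$ be a slide, with edges $uz\in X$ and $zw\notin X$. If $z$ is $b$-tight, then we remove $uz$ and then add $zw$. Otherwise we use the opposite order. The intermediate set is feasible at $z$ by~\eqref{eq:strict}, and every other vertex has its degree from $X$ or from $X\sd T$.

\paragraph{Case $|T|$ even.}
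Write $T=x_0z_1x_1\dots z_tx_t$ with $x_{j-1}z_j\in X$ and $z_jx_j\notin X$, and let $S_j$ be the path $x_{j-1}z_jx_j$. Flipping $S_j$ adds $\chi(x_j)-\chi(x_{j-1})$ to the degree vector. It suffices to order $S_1,\dots,S_t$ so that the degree vector stays within the bounds, because then each $S_j$ is a slide when its turn comes.

By assumption $x_0\ne x_t$. Let $d=\delta_X-\chi(x_0)$. The vectors $d+\chi(x_0)=\delta_X$ and $d+\chi(x_t)=\delta_{X\sd T}$ are within the bounds, and hence so is $d$. Call an index $j$ a \emph{break} if $d(x_j)<b(x_j)$. Both $0$ and $t$ are breaks. Two consecutive breaks $i<h$ delimit a \emph{piece} of $T$, which is closed if $x_i=x_h$ and open otherwise. We process a piece by flipping $S_h,S_{h-1},\dots,S_{i+1}$ in this order.

Suppose that we do so when the degree vector is $d+\chi(w)$, where $w\ne x_h$ and $d(w)<b(w)$. After $S_{j+1}$ has been flipped, the degree vector is
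\[
d+\chi(w)+\chi(x_h)-\chi(x_j).
\]
The sum of the first three terms is within the bounds, because $w\ne x_h$. For $i<j<h$ we have $d(x_j)=b(x_j)>a(x_j)$, so the whole vector is within the bounds. For $j=i$ the vector equals $d+\chi(w)$ if the piece is closed, and $d+\chi(x_h)$ if $w=x_i$. We can therefore process all pieces in three rounds:
\begin{enumerate}
\item the closed pieces with $x_h\ne x_0$, during which $w=x_0$;
\item the open pieces in their order along $T$, each with $w=x_i$;
\item the closed pieces with $x_h=x_0$, during which $w=x_t\ne x_0$.
\end{enumerate}

\paragraph{Case $|T|$ odd.}
By exchanging $X$ and $X\sd T$ and reversing the sequence, we may assume that $T=v_0v_1\dots v_t$ is augmenting. Then $v_0$ and $v_t$ are not $b$-tight in $X$. The case $t=1$ is trivial, so let $t\ge3$. The first and last edges of $T$ are distinct and $G$ is simple, so $v_1\ne v_t$ or $v_{t-1}\ne v_0$. By symmetry assume that $v_1\ne v_t$. Then $T'=v_1\dots v_t$ is an open trail of even length. If $v_1$ is not $b$-tight, then we add $v_0v_1$ and apply the even case to $T'$. Otherwise $v_1$ is not $a$-tight, so $X\sd T'$ is feasible. We then apply the even case first and add $v_0v_1$ last. Both sequences have floor $|X|-1$.
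\end{proof}

An $X$-alternating cycle is \emph{rigid} in $X$ if no two cyclically consecutive edges of it form a slide of $X$. This depends only on which edges of the cycle are in $X$ and on the degrees of its vertices.

\begin{lemma}\label{lem:rigid}
Let $X$ be feasible and let $C$ be an $X$-alternating cycle.
\begin{enumerate}[label=(\roman*)]
\item If $C$ is not rigid, then in time $O(|C|)$ we can find a sequence of $|C|$ moves from $X$ to $X\sd C$ with floor $|X|-1$.
\item If $C$ is rigid, then every vertex of $C$ is $a$-tight or $b$-tight, and no two edges of $C$, consecutive or not, form a slide of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply Lemma~\ref{lem:trail} to a slide of two consecutive edges, and then to the rest of $C$, which is an open trail.

For (ii), split the positions on $C$ into two classes by parity. For either class we can write $C=x_0z_1x_1\dots z_tx_t$ with $x_t=x_0$, where the $x_j$ are the vertices of that class and $x_{j-1}z_j\in X$. If $x_{j-1}$ is not $a$-tight, then by rigidity $x_j$ is $b$-tight, and so $x_j$ is not $a$-tight either. Going around $C$, we see that the vertices of a class are all $a$-tight or all $b$-tight. Now suppose that two edges $uz\in X$ and $zw\notin X$ of $C$ form a slide. Then $u$ must be $b$-tight and $w$ must be $a$-tight. So the two classes are of different kinds, and every edge of $C$ joins an $a$-tight vertex to a $b$-tight vertex. Thus $z$ is both $a$-tight and $b$-tight, contrary to~\eqref{eq:strict}.
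\end{proof}

\subsection{External Reconfiguration of Alternating Cycles}\label{sec:external}

We handle all rigid cycles together. A \emph{tour} of $X$ is a sequence $X=Y_0,Y_1,\dots,Y_r=X$ of feasible sets in which each \emph{step} $S_i=Y_{i-1}\sd Y_i$ is a single edge or a slide of $Y_{i-1}$. The \emph{cost} of the tour is $\sum_i|S_i|$. The tour \emph{visits} the two ends of each path $S_i$. A tour may use edges of the cycles that we want to flip, even many times. The next lemma shows that this does not matter.

\begin{lemma}\label{lem:splice}
Let $X$ and $Z$ be feasible with $|X|\ge|Z|$. Suppose we are given a decomposition of $X\sd Z$ and a tour of $X$ of cost $c$ that visits a vertex of every cycle of the decomposition that is rigid in $X$. Suppose further that all sets of the tour have at least $\ell$ edges. Then in time $O(n+m+c)$ we can find a sequence of at most $|X\sd Z|+c$ moves from $X$ to $Z$ with floor $\min\{\ell,|Z|\}-1$.
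\end{lemma}
\begin{proof}
Say that a step \emph{meets} a cycle $C$ if it contains an edge of $C$ or has an end on $C$. Assign each rigid cycle to the last step that meets it. Let $K_i$ be the union of the cycles assigned to $S_i$, and put
\[
Y_i'=Y_i\sd(K_1\cup\dots\cup K_i).
\]
Let $C$ be assigned to $S_i$. No later step flips an edge of $C$ or changes the degree of a vertex of $C$, and the tour ends at $X$. So for all $j\ge i$, the set $Y_j$ agrees with $X$ on the edges of $C$ and on the degrees of its vertices. In particular, $C$ is a rigid $Y_j$-alternating cycle. It follows that each $Y_j'$ has the same degrees as $Y_j$, so it is feasible and has at least $\ell$ edges.

We claim that $Y_{i-1}'\sd Y_i'=S_i\sd K_i$ is an open $Y_{i-1}'$-alternating trail. The set $K_1\cup\dots\cup K_{i-1}$ is disjoint from $S_i\cup K_i$, so we may check alternation with respect to $Y_{i-1}=Y_i\sd S_i$. Start with the path $S_i$ and incorporate the cycles $C$ assigned to it one by one. By Lemma~\ref{lem:rigid}(ii), applied to $Y_i$, each of them contains at most one edge of $S_i$.
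\begin{itemize}
\item Suppose that $C$ contains the edge $e$ of $S_i$. Then $C-e$ is a $Y_{i-1}$-alternating trail between the ends of $e$. Since $C$ is $Y_i$-alternating and $Y_{i-1}$ differs from $Y_i$ on $C$ only in $e$, the first and last edges of $C-e$ are in $Y_{i-1}$ if and only if $e$ is. We replace $e$ by $C-e$.
\item Suppose that $C$ contains no edge of $S_i$. Then $C$ is $Y_{i-1}$-alternating and passes through an end $x$ of $S_i$. We append $C$ to the trail at $x$. One of the two directions of $C$ keeps the trail alternating.
\end{itemize}
Both operations preserve the ends of the trail, and no edge is repeated because the cycles are edge-disjoint. This proves the claim.

By Lemma~\ref{lem:trail} we can move from $Y_{i-1}'$ to $Y_i'$ with at most $|S_i|+|K_i|$ moves and floor $\ell-1$. We arrive at $Y_r'$, which is $X$ with all rigid cycles flipped. It has the same degrees as $X$, so the other cycles are still not rigid, and we flip them by Lemma~\ref{lem:rigid}(i). Finally we apply Lemma~\ref{lem:trail} to the remaining trails of the decomposition: first to those that increase the size, then to those that preserve it, and then to those that decrease it. The sets between two trails are feasible by Proposition~\ref{prop:decomp}. They have at least $|Z|$ edges, since their size first rises from $|X|$ and then falls to $|Z|$.

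One scan of the tour finds, for each edge, the last step containing it, and for each vertex, the last step ending at it. One scan of each cycle then finds the step to which it is assigned and the place where it is attached. The remaining work is linear in the number of moves.
\end{proof}

Our tours come from trees. A \emph{tour tree} for $X$ is a rooted tree whose non-root nodes are labelled by $X$-alternating paths with one or two edges, such that for every node the labels on its path from the root are edge-disjoint, and flipping all of them in $X$ gives a feasible set. A depth-first traversal, which flips a label on entering its node and again on returning to the parent, is a tour of $X$. Its cost is twice the total length of the labels.

\begin{lemma}\label{lem:edgetour}
Let $X$ be feasible and suppose that all vertices are $X$-active. Let $\tree$ be the tree computed by Algorithm~\ref{alg:active}.
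\begin{enumerate}[label=(\roman*)]
\item For every vertex $v$, the labels from the root to $y(v)$ form, in this order, an $X$-alternating path $P_v$ that ends at $v$, and $X\sd P_v$ is feasible.
\item Given edge-disjoint alternating cycles, we can find in time $O(n+m)$ a tour of $X$ of cost at most $2\max\{1,n-4\}$ that visits a vertex of each of them and whose sets have at least $|X|-1$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we show by induction that $P_v$ is an alternating path whose two ends accept their edges. This is clear for vertices added in the first loop. Let $v$ be added in the second loop by way of $uv$. All vertices of $P_u$ were added before $v$, so $P_u+uv$ is a path. The vertex $u$ accepts the last edge of $P_u$. It does not accept $uv$, since otherwise $v$ would have been added in the first loop. So exactly one of these two edges is in $X$. As $v$ accepts $uv$, the claim follows.

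For (ii), use the empty tour if there are no cycles. Otherwise stop the algorithm after the creation of the first node by which every cycle has a vertex in $A$. By (i), the tree built so far is a tour tree. Its tour visits all of $A$, and each set of the tour differs from $X$ by one alternating path, so it has at least $|X|-1$ edges. Before the last node was created, some cycle was disjoint from $A$, so we had $|A|\le n-4$. The first non-root node adds two vertices to $A$ and every other one adds at least one. Hence there were at most $\max\{0,n-5\}$ non-root nodes before the last one.
\end{proof}

Lemmas~\ref{lem:splice} and~\ref{lem:edgetour} may let the size drop by two. For $k=1$ we will need either an augmenting trail or a tour that consists of slides only. We obtain one or the other from a single search of Edmonds' algorithm, whose output we now recall.

Let $\mu$ be a matching of a graph $H$, and write $\mu(x)$ for the mate of a node $x$. Nodes without a mate are \emph{exposed}. A node is \emph{outer} if it is joined to an exposed node by an alternating path of even length, possibly zero. A single node is a \emph{blossom} and is its own \emph{base}. Every other blossom is a union of disjoint blossoms $B_0,\dots,B_{2s}$ with $s\ge1$, its \emph{children}, and comes with edges $g_i$ between $B_i$ and $B_{i+1}$ (indices modulo $2s+1$). For odd $i$ the edge $g_i$ is in $\mu$ and joins the bases of $B_i$ and $B_{i+1}$, and for even $i$ it is not in $\mu$. The base of the blossom is the base of $B_0$.

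\begin{proposition}[Edmonds~\cite{Edmonds}, Gabow and Tarjan~\cite{GT}; see also~\cite{Gabow17}]\label{prop:edmonds}
In time $O(|V(H)|+|E(H)|)$ one can either find a $\mu$-augmenting path, or establish that there is none and partition the outer nodes into a list of blossoms, with their recursive structure. In the second case the base $x$ of each listed blossom is exposed, or else a neighbor of $\mu(x)$ in an earlier blossom of the list is supplied.
\end{proposition}

To get a tour tree, we need to choose even alternating paths to the outer nodes so that the even-length initial segments of chosen paths are again chosen paths. It is well known that alternating ear decompositions provide such a choice, see~\cite{LP} and~\cite[Chapter 10]{KV}, and it is noted in~\cite{Babenko} that the search can be adapted to produce odd ear decompositions. We include a proof of the form that we need.

\begin{lemma}\label{lem:ears}
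If there is no $\mu$-augmenting path, then in linear time we can assign to every outer node $x$ that is not exposed an outer node $p(x)$, such that
\begin{equation}\label{eq:p}
x,\ \mu(x),\ p(x),\ \mu(p(x)),\ p^2(x),\ \dots
\end{equation}
is always an alternating path that ends at an exposed node.
\end{lemma}
\begin{proof}
An \emph{ear} on a node set $W$ is a path $y_1\dots y_{2h}$ outside $W$ with $y_{2i-1}y_{2i}\in\mu$ for $1\le i\le h$, together with a neighbor $y_0\in W$ of $y_1$ and a neighbor $y_{2h+1}\in W$ of $y_{2h}$. Let $B$ be a blossom and $x\in B$. We claim that $B$ can be partitioned into an even alternating path $P(B,x)$ from its base to $x$, which is trivial or ends with an edge of $\mu$, and a list of ears, each on the union of $P(B,x)$ and the earlier ears.

This is trivial for a single node. Otherwise let $x\in B_j$. After reversing the cyclic order of the children if necessary, $j$ is even. Put $x_j=x$. For $i\ne j$, let $x_i$ be the end in $B_i$ of $g_i$ if $i$ is even, and of $g_{i-1}$ if $i$ is odd. Apply induction to all pairs $(B_i,x_i)$. Let $Q_i$ be $P(B_i,x_i)$ for even $i$, and its reverse for odd $i$. We take
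\[
P(B,x)=Q_0\,g_0\,Q_1\cdots g_{j-1}\,Q_j .
\]
The list begins with the ears of $B_0,\dots,B_j$, after which these children are covered. If $j<2s$, then it continues with $Q_{j+1}\,g_{j+1}\cdots g_{2s-1}\,Q_{2s}$, which is an ear attached by $g_j$ and $g_{2s}$, and it ends with the ears of $B_{j+1},\dots,B_{2s}$. This proves the claim.

Apply the claim to every blossom $B$ listed by Proposition~\ref{prop:edmonds} and to its base $x$, so that $P(B,x)$ is trivial. If $x$ is not exposed, let $p(x)$ be the supplied neighbor of $\mu(x)$. On every ear, put $p(y_{2i})=y_{2i-2}$ and $p(y_{2i-1})=y_{2i+1}$ for $1\le i\le h$. The walk~\eqref{eq:p} runs along an ear in one direction until it leaves for an earlier ear or for the base. At the base it stops or leaves for an earlier blossom. So it uses no edge of $\mu$ twice. Hence it is a path, and it ends at an exposed node.

The recursion makes one call per blossom. If paths are stored as undirected linked lists with pointers to both ends, and lists of ears as linked lists, then a call takes time proportional to the number of children once $j$ is known. To find $j$, whenever a new pair $(B_i,x_i)$ with $i\neq j$ is chosen, and also for each initial call, we climb from the chosen node to its blossom in the hierarchy and record the chain of blossoms passed. All blossoms of this chain are called with that same node, so each blossom is passed only once. The hierarchy has $O(|V(H)|)$ members, so the total time is linear.
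\end{proof}

\begin{lemma}\label{lem:slidetour}
In time $O(n+m)$ we can do one of the following:
\begin{enumerate}[label=(\roman*)]
\item find an augmenting trail for $M$ with at most $2n+1$ edges, or
\item establish that $M$ is maximum, compute $D$, and find a tour of $M$ of cost at most $8n-4$ that consists of slides and visits every $a$-tight vertex and every $b$-tight vertex of $D$.
\end{enumerate}
Here tightness refers to $M$.
\end{lemma}
\begin{proof}
We use a variant of the vertex substitutes of~\cite{Shiloach,Gabow83} to build a graph $H$ of size $O(n+m)$ with a matching $\mu$.
\begin{itemize}
\item For each edge $e=uv$ of $G$ there are nodes $e_u$ and $e_v$, joined by an edge of $\mu$.
\item For each vertex $v$ and each $i\in\{1,2\}$ there are nodes $v_i^+$ and $v_i^-$, joined by an edge of $\mu$, which we call a \emph{connector} of $v$. A node $e_v$ is adjacent to $v_1^+$ and $v_2^+$ if $e\notin M$, and to $v_1^-$ and $v_2^-$ if $e\in M$.
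\item Each vertex $v$ has $\min\{2,b(v)-\delta_M(v)\}$ exposed nodes, adjacent to all $e_v$ with $e\notin M$.
\end{itemize}
Consider an alternating path of $H$ that starts at an exposed node. Its edges in $\mu$ are in turn edges $e_ue_v$ and connectors, and each connector takes it from an edge in $M$ to an edge not in $M$ or the other way. So it projects to an $M$-alternating trail that starts at a vertex that is not $b$-tight, with an edge not in $M$. Each vertex occurs at most twice in the interior of this trail, so the trail has at most $2n+1$ edges. Conversely, every trail with these properties lifts to an alternating path of $H$, using one connector for each interior occurrence.

If an alternating trail other than a cycle passes a vertex twice at even distance, then we can cut out the alternating cycle in between. This preserves the ends of the trail and its effect on the degrees. Repeating this \emph{shortens} the trail until every vertex occurs at most twice, ends included.

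Apply Proposition~\ref{prop:edmonds}. An augmenting path of $H$ projects to an augmenting trail for $M$: its end edges are not in $M$, its ends are not $b$-tight, and if both ends are the same vertex $v$, then $v$ has two exposed nodes and $\delta_M(v)\le b(v)-2$. This gives (i). Conversely, if $M$ is not maximum, then Proposition~\ref{prop:decomp} yields an augmenting trail, which after shortening lifts to an augmenting path. So we may assume that $H$ has no augmenting path and that $M$ is maximum. We build two tour trees.

\paragraph{The $b$-tight vertices.}
Let $R$ be the set of outer nodes $v_i^+$ with $v$ $b$-tight, and take $p$ from Lemma~\ref{lem:ears}. For $x=v_i^+\in R$, the construction of $H$ forces the path~\eqref{eq:p} to begin with
\[
v_i^+,\ v_i^-,\ f_v,\ f_z,\ z_j^-,\ z_j^+,\ e_z,\ e_u,\ p^4(x),
\]
where $f=zv\in M$, $e=uz\notin M$, and $p^4(x)$ is $u_1^+$, $u_2^+$, or an exposed node of $u$. We form a tree on $R$ and an additional root. The node $x$ gets the label $uzv$. If $u$ is $b$-tight, then $p^4(x)\in R$, and this is the parent of $x$. Otherwise the parent of $x$ is the root. The labels from the root to $x$ are the projection of an initial part of the path~\eqref{eq:p}, read backwards. So they form an $M$-alternating trail. Flipping this trail raises the degree of a vertex that is not $b$-tight by one and lowers the degree of the $b$-tight vertex $v$ by one. The result is feasible and maximum. Thus we have a tour tree whose tour visits $v$, and $v\in D$.

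Conversely, let $v\in D$ be $b$-tight, and let $Z$ be a maximum set with $\delta_Z(v)<b(v)$. In a decomposition of $M\sd Z$ no trail increases the size of $M$. Since $|Z|=|M|$, no trail decreases it either, so all trails have even length. One of them lowers the degree of $v$. This trail starts at a vertex that is not $b$-tight, with an edge not in $M$, and it ends at $v$ with an edge of $M$. After shortening, $v$ occurs at most once in its interior. So its lift can be extended through an unused connector to a node $v_i^+$, which therefore lies in $R$. Hence $D$ consists of the vertices that are not $b$-tight and the vertices that have a node in $R$.

\paragraph{The $a$-tight vertices.}
Consider the tree $\tree$ computed by Algorithm~\ref{alg:active} for $M$. Since $M$ is maximum, all labels at depth one are in $M$. By Lemma~\ref{lem:edgetour}(i), a label is in $M$ if and only if its depth is odd. Keep the nodes of even depth, make each of them other than the root a child of its grandparent, and label it with the two edges in between. By Lemma~\ref{lem:edgetour}(i) this is a tour tree. An $a$-tight vertex $v$ accepts no edge of $M$, so $y(v)$ has even depth and the tour visits $v$. Moreover, every non-root node of this tree is $y(v)$ for a vertex $v$ that accepts an edge not in $M$, and such a vertex is not $b$-tight.

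\medskip
Let $\beta$ be the number of $b$-tight vertices. The two trees have at most $2\beta$ and $n-\beta$ non-root nodes, respectively. If $\beta=n$, then $H$ has no exposed node and $R$ is empty. So there are at most $2n-1$ non-root nodes in total. Each contributes four to the cost, and the concatenation of the two tours gives (ii).
\end{proof}

\subsection{Computing the Reconfiguration Sequence}

We can now prove the upper bounds of Theorem~\ref{thm:main}, together with a characterization of the \yes-instances.

\begin{theorem}\label{thm:full}
An instance of \conn with $k\ge1$ and $|M|\ge|N|$ is a \yes-instance if and only if it satisfies \ref{O1} and \ref{O2}. For every $k\ge0$, we can decide an instance in time $O(n+m)$, and for a \yes-instance we can find within the same time a sequence of at most $|M\sd N|+8n$ moves. For $k\ge2$ the sequence has at most $|M\sd N|+2\max\{1,n-4\}$ moves.
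\end{theorem}
\begin{proof}
We may assume that $M\ne N$. Let first $k\ge1$. Both conditions are necessary by Propositions~\ref{prop:inactive} and~\ref{prop:D}. We test \ref{O1} with Algorithm~\ref{alg:active}, and if it holds we pass to the reduced instance. This does not increase $n$, and $n\ge2$ because $M\ne N$. Lemma~\ref{lem:slidetour} tells us whether $M$ is maximum. In each of the next three cases we use at most $|M\sd N|+8n-4$ moves.

\paragraph{Case $k\ge2$, or $k=1$ and $|M|>|N|$.}
Compute a decomposition of $M\sd N$ and apply Lemma~\ref{lem:edgetour}(ii) to its cycles. Lemma~\ref{lem:splice} with $\ell=|M|-1$ gives a sequence with floor $\min\{|M|-1,|N|\}-1\ge|N|-k$. Its length is at most
\[
|M\sd N|+2\max\{1,n-4\}\le|M\sd N|+2n-2 .
\]

\paragraph{Case $k=1$ and $|M|=|N|$, not maximum.}
Lemma~\ref{lem:slidetour} gives an augmenting trail $T$ with $|T|\le2n+1$. By Lemma~\ref{lem:trail} we move from $M$ to $M'=M\sd T$ with floor $|N|-1$. For every vertex $v$, some sequence of moves from $M'$ flips an edge at $v$: return to $M$, and then flip the path $P_v$ of Lemma~\ref{lem:edgetour}(i). By Proposition~\ref{prop:inactive}, all vertices are $M'$-active. Since $|M'|>|N|$, the previous case leads from $M'$ to $N$ with floor $|N|-1$. The total length is at most
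\[
|T|+|M'\sd N|+2n-2\le|M\sd N|+2|T|+2n-2\le|M\sd N|+6n,
\]
and $6n\le8n-4$.

\paragraph{Case $k=1$ and $|M|=|N|$, maximum.}
Lemma~\ref{lem:slidetour} gives $D$, so we can test \ref{O2}. Suppose that it holds, and let $C$ be a rigid cycle in a decomposition of $M\sd N$. By Lemma~\ref{lem:rigid}(ii), either $C$ has an $a$-tight vertex or all its vertices are $b$-tight. In the second case it has a $b$-tight vertex in $D$, by \ref{O2}. So the tour of Lemma~\ref{lem:slidetour} visits a vertex of $C$. All sets of this tour have $|M|$ edges. Lemma~\ref{lem:splice} with $\ell=|M|$ gives a sequence of at most $|M\sd N|+8n-4$ moves with floor $|N|-1$.

\paragraph{Case $k=0$.}
Here we start from the original instance. Consider each $X\in\{M,N\}$ with $|X|=|N|$. In a sequence with floor $|N|$, the set next to $X$ has the form $X+e$. If no such set is feasible, then the answer is \no. Otherwise we replace $X$ by any feasible $X+e$. Since this is a reversible move that respects the floor, it does not affect whether source and target are joined by a sequence with floor $|N|$. The smaller of the two sets now has $|N|+1$ edges, so we have an instance with $k=1$. The replacements cost at most two moves and enlarge the symmetric difference by at most two edges. The total length is at most $2+(|M\sd N|+2)+8n-4=|M\sd N|+8n$.

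\medskip
Each case makes a constant number of calls to procedures that run in time $O(n+m)$.
\end{proof}

The first part of the last proposition completes the proof of Theorem~\ref{thm:main}. The second part shows that for $k\ge2$ the problem lies in nondeterministic logarithmic space, and is complete for this class.

\begin{proposition}\label{prop:lower}
\mbox{}
\begin{enumerate}[label=(\roman*)]
\item For all $n\ge5$ and $k\ge0$ there is a \yes-instance with $n$ vertices that requires $|M\sd N|+2n-8$ moves.
\item \conn restricted to $k\ge2$ is NL-complete under logarithmic-space reductions.
\end{enumerate}
\end{proposition}
\begin{proof}
Both parts use the same construction. Let $\Gamma$ be an orientation of a simple bipartite graph with classes $L$ and $U$, let $s\in L$, and let $C$ be a directed $4$-cycle of $\Gamma$. The graph $G$ consists of the underlying graph of $\Gamma$, a new vertex $s'$, and the edge $s's$. Let $M$ be the set of arcs whose head is in $U$, and let $N=M\sd C$. The allowed degrees of $v$ are $\delta_M(v)$ and $\delta_M(v)+1$ if $v\in L\cup\{s'\}$, and $\delta_M(v)-1$ and $\delta_M(v)$ if $v\in U$. Values outside $[0,\delta_G(v)]$ may be dropped. The cycle $C$ is $M$-alternating, so $N$ is feasible. In $M$, the edge $s's$ is accepted by both its ends, and every arc is accepted by its head but not by its tail. Hence the $M$-active vertices are $s'$ and the vertices reachable from $s$ in $\Gamma$.

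For (i), let $\Gamma$ consist of $C$ and a directed path with $n-5$ arcs that starts at $s$ and meets $C$ only in its last vertex. Let $f_1=s's,f_2,\dots,f_{n-4}$ be the edges from $s'$ to $C$. We can flip these edges in order, then the arcs of $C$ in order, and then $f_{n-4},\dots,f_1$. These moves alternately add and remove an edge, starting with an addition, so we have a \yes-instance for every $k\ge0$. On the other hand, an arc cannot be flipped for the first time until the degree of its tail has changed. So in any sequence from $M$ to $N$, a flip of $f_{n-4}$ precedes the first flip on $C$, and a flip of $f_i$ precedes the first flip of $f_{i+1}$. No $f_i$ is in $M\sd N$, so each is flipped at least twice. This makes at least $|M\sd N|+2(n-4)$ moves.

For (ii), Theorem~\ref{thm:full} shows that only \ref{O1} has to be tested. For each end $v$ of an edge of $M\sd N$ in turn, we guess a chain of at most $n$ applications of~\eqref{eq:rule} that leads to $v$. This needs logarithmic space. For hardness, take a loopless digraph with vertices $s$ and $t$. Add a vertex $t'$ and the arcs $tt'$ and $t't$, and subdivide every arc. Let $\Gamma$ be the result, $U$ the set of subdivision vertices, and $C$ the $4$-cycle through $t$ and $t'$. By Theorem~\ref{thm:full}, the construction gives a \yes-instance if and only if $t$ is reachable from $s$, and directed reachability is NL-complete.
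\end{proof}

The running time in Theorem~\ref{thm:main} is linear in the size of the input. No maximum subgraph is ever computed: the algorithm needs at most one search of Edmonds' algorithm, and none for $k\ge2$. For $k\le1$, our bounds place the best possible coefficient of $n$ in the additive term between $2$ and $8$. We have not determined its exact value.

\begin{thebibliography}{99}

\bibitem{Aichholzer}
O.~Aichholzer, S.~Brenner, J.~Dorfer, H.~P. Hoang, D.~Perz, C.~Rieck, and F.~Verciani.
Flipping odd matchings in geometric and combinatorial settings.
In \emph{Proc.\ GD 2025}, LIPIcs 357, 2025. arXiv:2508.18457.

\bibitem{Babenko}
M.~Babenko, A.~Gusakov, and I.~Razenshteyn.
Triangle-free 2-matchings revisited.
arXiv:1003.2697, 2010.

\bibitem{Bousquet}
N.~Bousquet, T.~Hatanaka, T.~Ito, and M.~M\"uhlenthaler.
Shortest reconfiguration of matchings.
In \emph{Proc.\ WG 2019}. arXiv:1812.05419.

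\bibitem{Edmonds}
J.~Edmonds.
Paths, trees, and flowers.
\emph{Canadian Journal of Mathematics}, 17:449--467, 1965.

\bibitem{Gabow83}
H.~N. Gabow.
An efficient reduction technique for degree-constrained subgraph and bidirected network flow problems.
In \emph{Proc.\ STOC 1983}, pages 448--456.

\bibitem{Gabow17}
H.~N. Gabow.
The weighted matching approach to maximum cardinality matching.
\emph{Fundamenta Informaticae}, 154:109--130, 2017.

\bibitem{GT}
H.~N. Gabow and R.~E. Tarjan.
A linear-time algorithm for a special case of disjoint set union.
\emph{Journal of Computer and System Sciences}, 30:209--221, 1985.

\bibitem{Heuvel}
J.~van den Heuvel.
The complexity of change.
In \emph{Surveys in Combinatorics 2013}. Cambridge University Press, 2013. arXiv:1312.2816.

\bibitem{Ito}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno.
On the complexity of reconfiguration problems.
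\emph{Theoretical Computer Science}, 412:1054--1065, 2011.

\bibitem{KV}
B.~Korte and J.~Vygen.
\emph{Combinatorial Optimization: Theory and Algorithms}.
Springer, 6th edition, 2018.

\bibitem{LP}
L.~Lov\'asz and M.~D. Plummer.
\emph{Matching Theory}.
North-Holland, 1986.

\bibitem{Muehlenthaler}
M.~M\"uhlenthaler.
Degree-constrained subgraph reconfiguration is in P.
In \emph{Proc.\ MFCS 2015}, LNCS 9235, pages 505--516. arXiv:1508.01372.

\bibitem{Shiloach}
Y.~Shiloach.
Another look at the degree constrained subgraph problem.
\emph{Information Processing Letters}, 12:89--92, 1981.

\bibitem{Solomon}
N.~Solomon and S.~Solomon.
A generalized matching reconfiguration problem.
In \emph{Proc.\ ITCS 2021}. arXiv:1803.05825.

\end{thebibliography}

\end{document}
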